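\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\KK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
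\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[GM duality in equivariant cohomology]
{Goresky--MacPherson duality in the equivariant cohomology\\ of bow varieties and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu and Rim\'anyi proved Goresky--MacPherson (GM) duality for mirror pairs of
affine type $A$ bow varieties on a formal model of degree-two equivariant
cohomology, and asked when this model is the actual cohomology. We compute the
integral second cohomology of every such bow variety with a torus fixed point,
and we answer their question. We obtain GM duality in actual equivariant
cohomology, over the integers, for every mirror pair with a fixed point and for
subtori of the only possible dimensions. We then determine exactly when the
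duality holds for the full symplectic tori, and when it holds for their
effective quotients. Finally, using the equivariant Hikita isomorphism, we prove
rational GM duality between the Higgs and Coulomb branches of an arbitrary quiver.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{GM duality and its tautological model}
Let tori $S$ and $S^!$ act on connected varieties $\X$ and $\X^!$, and let
$p\mapsto p^!$ be a bijection between nonempty sets of fixed points.
Classically these sets are the entire fixed loci. Put
$K_p=\ker(H^2_S(\X)\to H^2_S(p))$. A \emph{GM pairing}, over $\Z$ or $\Q$, is a
perfect pairing between $H^2_S(\X)$ and $H^2_{S^!}(\X^!)$ such that
\[
 H^2_S(\mathrm{pt})\perp H^2_{S^!}(\mathrm{pt}),\qquad
 K_p^\perp=K_{p^!}\quad\text{for all }p.
\]
Goresky and MacPherson found such pairings in examples \cite{GM10}. They are
expected for all symplectic dual pairs, and \cite[Theorem~10.35]{BLPW16} derives
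them from symplectic duality and an additional conjecture.

For bow varieties of affine type $A$, Lyu and Rim\'anyi \cite[Theorem~5.1]{LR26}
construct such a pairing on a formal $\Q$-vector space, the \emph{tautological
model}. To pass to cohomology they assume on both sides that
\begin{enumerate}
\item[(a)] the tautological determinant classes form a basis of $H^2(\X;\Q)$, and
\item[(b)] the sequence $0\to H^2_S(\mathrm{pt})\to H^2_S(\X)\to H^2(\X)\to0$ is exact.
\end{enumerate}
They ask when (a) holds \cite[Question~5.10]{LR26}. The usual tools are not
available here, since both Kirwan surjectivity and the injectivity of
restriction to fixed points can fail for bow varieties \cite{Ji25}.

\subsection{Results}\label{sec:results}
\emph{Standing convention.} The circular brane diagram $D$ has $n\ge1$ D5 branes
and $m\ge1$ NS5 branes, and is in normal form $z_1\cdots z_m\,a_1\cdots a_n$.
We write $\X=\X(D)$ for its bow variety, $P_D$ for the set of torus fixed
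points, and $c_j$ for the local charge of $z_j$. Objects attached to the mirror
diagram carry the sign~$!$.

A fixed point is an $m$-tuple of partitions with charges $c_1,\dots,c_m$. For
$i\in\Z/n$ let $v_i$ be its number of boxes of content $i$ modulo $n$. This
number depends only on $D$, and \eqref{eq:v} defines it for every $D$.

The \emph{wheel} $\mathsf W_D$ is the oriented graph with vertex set
$\Z/n\sqcup\{\infty\}$ that has a rim edge $a_i\colon i-1\to i$ for each D5
brane and a spoke $z_j\colon\infty\to c_j$ for each NS5 brane. To obtain the
subgraph $\Gamma_D$, delete the vertices $i$ with $v_i\le0$ and their edges. If
$n=1$ and $v_1=1$, also delete the loop $a_1$. We call $D$ \emph{full} if
$\Gamma_D=\mathsf W_D$. This means that all $v_i\ge1$ when $n\ge2$, and that
$v_1\ge2$ when $n=1$.

\begin{mainthm}[Second cohomology, Section~\ref{sec:H2}]\label{thm:H2}
If $P_D\ne\varnothing$, then $\X$ is connected, $H^1(\X;\Z)=0$, and
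\[
 H^2(\X;\Z)\cong H^1(\Gamma_D;\Z).
\]
This group is generated by the tautological determinant classes, and
\textup{(b)} holds over $\Z$ for every torus action. For arbitrary $D$,
condition \textup{(a)} holds if and only if $D$ is full.
\end{mainthm}

Let $A$ be the adjoint form of the symplectic torus (Section~\ref{sec:relative}).
The mirror map identifies its cocharacter lattice $X_*(A)$ with the lattice of
formal determinant classes of $D^!$. So Theorem~\ref{thm:H2} gives a surjection
$X_*(A)\to H^2(\X^!;\Z)$. We call a subtorus $S\subset A$ \emph{admissible} if
this map restricts to an isomorphism on $X_*(S)$, and we then write
$\sigma\colon H^2(\X^!;\Z)\to X_*(S)$ for the inverse. A bar denotes the image
of an equivariant class in ordinary cohomology.

\begin{mainthm}[Integral GM duality, Section~\ref{sec:GM}]\label{thm:GM}
Assume $P_D\ne\varnothing$. Admissible subtori $S\subset A$ and
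$S^!\subset A^!$ exist. For any choice of them, the number
\begin{equation}\label{eq:B}
 B(\xi,\xi^!)=\pair{\sigma(\bar\xi^!)}{\xi|_f}+\pair{\sigma^!(\bar\xi)}{\xi^!|_{f^!}}
\end{equation}
is independent of $f\in P_D$, and $B$ is a GM pairing
$H^2_S(\X;\Z)\times H^2_{S^!}(\X^!;\Z)\to\Z$. If $|P_D|\ge2$, the subtori can be
chosen so that their fixed loci are exactly $P_D$ and $P_{D^!}$.
\end{mainthm}

Any GM pairing forces $\dim S=b_2(\X^!)$, so tori of other dimensions never work.
The self-dual variety $\C^2$ therefore shows that the last assertion can fail
when $|P_D|=1$. For the two canonical choices of tori, this dimension count is
the only obstruction.

\begin{mainthm}[Full and effective tori, Section~\ref{sec:GM}]\label{thm:class}
Assume $P_D\neq\varnothing$.
\begin{enumerate}
\item A GM pairing for $A,A^!$ exists if and only if $D$ and $D^!$ are full.
Among the diagrams with given local charges this excludes at most two, and at
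most one if $m,n\ge2$.
\item A GM pairing for the effective quotients of $A,A^!$ exists if and only if
\[
 b_1(\Gamma_D)=\#\{l:v^!_l>0\}\quad\text{and}\quad b_1(\Gamma_{D^!})=\#\{i:v_i>0\}.
\]
\item If $D$ and $D^!$ are both diagrams of Nakajima quiver varieties, then these
equalities hold, with the sole exception of the pairs
$\{\widetilde{\C^2/\Z_r},\ \C^2\times T^*\mathbf P^{r-1}\}$, $r\ge1$, given by
$n=v_1=1$ or $m=v_1^!=1$.
\end{enumerate}
When the condition in \textup{(1)} or \textup{(2)} holds, the pairing exists
over $\Z$ for the mirror bijection. When it fails, there is no pairing over $\Q$
for any bijection.
\end{mainthm}

The method extends beyond affine type $A$. In the next statement loops and
multiple arrows are allowed, and $\X^!$ may be singular.

\begin{mainthm}[Arbitrary quivers, Section~\ref{sec:quivers}]\label{thm:quiver}
Let $\X$ be a nonempty Nakajima variety of a finite quiver, with generic
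stability and flavor torus $F$. Let $\X^!$ be the partial resolution of the
Coulomb branch given by a generic cocharacter of $F$, with its torus $A^!$.
Then the $A^!$-fixed points of $\X^!$ are in bijection with the components of
$\X^F$. This bijection admits a GM pairing over $\Q$ for $F$ and any subtorus
$S^!\subset A^!$ such that $X_*(S^!)_\Q\to H^2(\X;\Q)$ is an isomorphism.
Such subtori exist.
\end{mainthm}

Theorem~\ref{thm:quiver} uses the equivariant Hikita isomorphism from the
preprint \cite{Ope26}. The other three theorems do not depend on it.

Several ingredients come from earlier work. The relative GM identity is due to
Lyu and Rim\'anyi. Factorization and its local models are due to Nakajima and
Takayama \cite[\S6]{NT17} for balanced diagrams, building on \cite{FR14}, and
\cite{BFN21} applies them to line bundles. We prove the versions needed for
arbitrary diagrams. The Picard group enters as an intermediate step, and its
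expected value goes back to Nakajima \cite{Nak16}. Our main topological point is
that $H^2$ contains nothing beyond divisor classes.

\subsection{Organization}
Section~\ref{sec:recollections} fixes conventions. Section~\ref{sec:boxes}
contains the combinatorics, and Section~\ref{sec:fact} the factorization.
Section~\ref{sec:H2} computes $H^2$, and Section~\ref{sec:GM} deduces GM duality
for bow varieties. Section~\ref{sec:quivers} treats arbitrary quivers.

\section{Recollections on bow varieties}\label{sec:recollections}

\subsection{Brane diagrams}
We follow \cite[\S2]{LR26}. Normal form is no restriction. Hanany--Witten
transitions preserve the variety and its torus action, and they preserve the
determinant bundles up to characters (see \cite[\S2.3]{LR26} and the proofs of
Lemmas~4.4 and~6.3 there).

Number the five-branes on the universal cover by integers, so that it reads
\[
 \cdots a_0\ z_1\cdots z_m\ a_1\cdots a_n\ z_{m+1}\cdots .
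\]
The mirror diagram has $z^!_k$ in the place of $a_k$ and $a^!_{j-m}$ in the
place of $z_j$. Let $I_j$ be the D3 interval just right of $z_j$. For
$i\in\Z/n$ the \emph{gap} $J_i$ consists of the intervals between $a_i$ and
$a_{i+1}$, so every $I_j$ lies in $J_0$. The multiplicities on the two sides of
a five-brane are $d_L$ and $d_R$. We have $c_j=d_R(z_j)-d_L(z_j)$ for
$1\le j\le m$, and we extend this by $c_{j+m}=c_j+n$.

\subsection{Bow varieties}
Each interval $I$ carries a space $V_I$ of dimension $d_I$ with an endomorphism
$\sB_I$. Each NS5 brane carries maps $\sC\colon V_R\to V_L$ and
$\sC'\colon V_L\to V_R$. The D5 brane $a_i$ carries $\sA_i\colon V_R\to V_L$, a
vector $\pp_i\in V_L$ and a covector $\qq_i\in V_R^*$. The equations at the two
kinds of branes are
\[
 \sB_L=-\sC\sC',\quad \sB_R=-\sC'\sC
 \qquad\text{and}\qquad
 \sB_L\sA_i-\sA_i\sB_R+\pp_i\qq_i=0 .
\]
The stability conditions are the following \cite[Proposition~2.8]{NT17}.
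\begin{enumerate}
\item[(S1)] No nonzero $\sB$-invariant subspace of $V_R$ is killed by $\sA_i$ and $\qq_i$.
\item[(S2)] No proper $\sB$-invariant subspace of $V_L$ contains $\pp_i$ and the image of $\sA_i$.
\item[(S3)] There is no proper graded subspace $U\subset\bigoplus V_I$ that is
invariant under $\sA,\sB,\sC,\sC'$, contains all $\pp_i$, and for which all
$\sA_i\colon V_R/U_R\to V_L/U_L$ are bijective.
\end{enumerate}
Each $\sA_i$ then has full rank \cite[Lemma~3.1]{NT17}. The group
$\prod GL(V_I)$ acts freely on the stable solutions, and the quotient is $\X(D)$.
It is smooth, symplectic and projective over an affine variety. If nonempty, it
has pure dimension
\begin{equation}\label{eq:dim}
 \sum_{\mathrm{D5}}(d_L+d_R)-\sum_{\mathrm{NS5}}(d_L-d_R)^2 .
\end{equation}
The spaces $V_I$ descend to tautological bundles $\xi_I$.

The torus $\mathbf T_D$ has coordinates $a_1,\dots,a_n,t_1,t_2$, and we write
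its characters additively. It scales the $\sB_I$ and the symplectic form by
$\hbar=t_1+t_2$. Weights are taken on $\mathbf A_D=\ker\hbar$, where we put
$t=t_1$. The framing line of $\pp_i$ and $\qq_i$ has weight $a_i$. The maps
$\sA$ and $\sB$ preserve weights, and $\sC$ lowers them by $t$.

\subsection{Fixed points and weights}
The tori $\mathbf T_D$ and $\mathbf A_D$ have the same fixed locus $P_D$. It is
the set of tie diagrams of $D$ \cite[\S2.4]{LR26}, and $f^!$ has the same ties
as $f$. Put
\[
 a_{k+n}=a_k-mt,\qquad \alpha_k=a_k-a_{k+1}.
\]
Then $\alpha_k$ depends only on $k$ modulo $n$, and $\alpha_1,\dots,\alpha_n$ are
linearly independent. By \cite[Lemma~2.5]{LR26}, a tie that ends at $a_k$ and
covers $I_j$, where $j,k\in\Z$, contributes to $\xi_{I_j}$ the weight
\begin{equation}\label{eq:tie}
 a_k+(j-m)t .
\end{equation}

\subsection{The relative GM identity}\label{sec:relative}
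Let $A$ be the quotient of $\mathbf A_D$ with character lattice
$\bigoplus\Z\alpha_i$. It is isogenous to the torus used in \cite{LR26}, and it
acts on $\X$ by Proposition~\ref{prop:Psi}. Let $K_D=\bigoplus_{l=1}^m\Z\ell_l$,
where $\ell_l$ stands for $\det\xi_{I_l}$. For $\lambda\in K_D$ put
$\delta_{f,g}(\lambda)=\wt(\lambda|_f)-\wt(\lambda|_g)$. The mirror map is the
isomorphism $\eta\colon K_{D^!}\to X_*(A)$ with
$\pair{\eta(\ell^!_i)}{\alpha_k}=\delta_{ik}$ \cite[Lemma~3.4]{LR26}, and
$\eta^!\colon K_D\to X_*(A^!)$ is defined symmetrically.

\begin{theorem}[{\cite[Theorem~4.1]{LR26}}]\label{thm:LR}
For all $f,g\in P_D$, $\lambda\in K_D$ and $\lambda^!\in K_{D^!}$,
\[
 \pair{\eta(\lambda^!)}{\delta_{f,g}(\lambda)}
 +\pair{\eta^!(\lambda)}{\delta^!_{f^!,g^!}(\lambda^!)}=0 .
\]
\end{theorem}

\section{The combinatorics of boxes and the wheel}\label{sec:boxes}

\subsection{Colored boxes}
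Given a tie diagram and $j\in\Z$, let $M_j$ be the set of $k\in\Z$ such that
$a_k$ is either right of $z_j$ and tied to it, or left of $z_j$ and not tied to
it. Then
\[
 M_j=\{\mu_r-r+1+c_j:r\ge1\}
\]
for a unique partition $\KK_j=(\mu_1,\mu_2,\dots)$. These are the partitions of
\cite[Definition~8.2]{LR26}. The box $(r,s)$ of $\KK_j$ has \emph{content}
$s-r+c_j$, and its \emph{color} is the content modulo $n$. Adding a box of
content $k$ replaces $k$ by $k+1$ in $M_j$. This raises by one the covering
number of every interval of $J_k$.

Let $D_0$ be the diagram covered by the ties for which all $\KK_j$ are empty.
It has the same NS5 charges as $D$. Hence there are unique integers $v_i$ with
\begin{equation}\label{eq:v}
 D=D_0+\sum_{i\in\Z/n}v_iJ_i ,
\end{equation}
where adding $J_i$ raises each multiplicity in that gap by one. Thus $P_D$ is the
set of tuples $(\KK_1,\dots,\KK_m)$ with $v_i$ boxes of color $i$. Put
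$|v|=\sum v_i$.

In $D_0$ the ties at $z_j$ contribute $1+3+\dots+(2|c_j|-1)=c_j^2$ to the first
sum of \eqref{eq:dim}, and each added gap contributes $2$. Therefore
\begin{equation}\label{eq:2v}
 \dim\X(D)=2|v|\qquad\text{if }\X(D)\neq\varnothing .
\end{equation}

We write $[l<j]$ for $1$ if $l<j$ and for $0$ otherwise.

\begin{lemma}\label{lem:weights}
Let $w_l$ be the weight of $\det\xi_{I_l}$ at the fixed point of $D_0$. For
$f\in P_D$ and $1\le l\le m$,
\[
 \wt(\ell_l|_f)=w_l+v_0\bigl(a_1+(l-m)t\bigr)
 -\sum_{j=1}^m\sum_{k}\bigl(\lceil k/n\rceil-[l<j]\bigr)\alpha_k ,
\]
where $k$ runs over the contents of the boxes of $\KK_j$.
\end{lemma}
\begin{proof}
Inserting $k$ into $M_j$ adds the weights \eqref{eq:tie} of the lifts of $I_l$
between $z_j$ and $a_k$, counted negatively if $a_k$ is left of $z_j$. The signed
number of these lifts is $\lceil k/n\rceil-[l<j]$. Replacing $k$ by $k+1$ changes
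each of these weights by $-\alpha_k$. If $n$ divides $k$, it also adds one lift,
of weight $a_1+(l-m)t$.
\end{proof}

\subsection{Cycles of the wheel}
For $1\le l\le m$ define a $1$-cochain on $\mathsf W_D$ by
\[
 \epsilon_l(z_j)=[l<j]-\lceil c_j/n\rceil,\qquad
 \epsilon_l(a_1)=-1,\qquad \epsilon_l(a_i)=0\quad(2\le i\le n).
\]
The first formula gives the same value for $j=1$ and $j=m+1$. Let $\gamma_j$ be
the cycle that leaves $\infty$ along $z_{j+1}$, follows the integers from
$c_{j+1}$ to $c_j$ along the rim, and returns along $z_j$.

\begin{lemma}\label{lem:wheel}
\begin{enumerate}
\item The $\epsilon_l$ and the $\gamma_j$ are dual bases of
$H^1(\mathsf W_D;\Z)$ and $H_1(\mathsf W_D;\Z)$.
\item If $P_D\ne\varnothing$, then $\Gamma_D$ is connected.
\item If $|P_D|\ge2$, then $b_1(\Gamma_D)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coefficient of $a_1$ in $\gamma_j$ is
$\lceil c_j/n\rceil-\lceil c_{j+1}/n\rceil$. Hence
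$\epsilon_l(\gamma_j)=[l<j+1]-[l<j]=\delta_{lj}$. Both groups are free of rank $m$.

(2) The contents of a nonempty $\KK_j$ fill an interval containing $c_j$. So
every color that occurs is joined to $\infty$.

(3) Suppose that $\Gamma_D$ is a tree. If $n=1$, then $v_1=0$ or $v_1=m=1$, so
$|P_D|=1$. If $n\ge2$, the remaining rim is a union of proper arcs, each with
exactly one spoke $z_j$. All boxes with colors in this arc lie in $\KK_j$, and
their colors determine their contents. A partition is determined by its multiset
of contents, so again $|P_D|=1$.
\end{proof}

\section{Factorization}\label{sec:fact}

\subsection{Gluing}
The \emph{spectrum} of a point of $\X(D)$ is the set of eigenvalues of all its
$\sB_I$. Diagrams with the same five-branes are added by adding multiplicities.

\begin{lemma}\label{lem:glue}
There is an equivariant \'etale map to $\X(D'+D'')$ from the set of pairs with
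disjoint spectra in $\X(D')\times\X(D'')$. It takes direct sums of all data,
except that the maps $\sA_i$ acquire off-diagonal blocks. The preimages of a
point correspond to the divisions of its spectrum into two parts whose
generalized eigenspaces have dimensions $D'$ and $D''$.
\end{lemma}
\begin{proof}
The maps $\sC,\sC'$ intertwine the $\sB_I$, so they respect a spectral
decomposition $V=V'\oplus V''$. An off-diagonal block $\sA_{12}$ of $\sA_i$ must
solve $\sB'_L\sA_{12}-\sA_{12}\sB''_R=-\pp'\qq''$. This equation has a unique
solution because the spectra are disjoint. Apply the same uniqueness on
quotients and on subspaces. It shows that the image of $\sA_{12}$ lies in every
$\sB$-invariant subspace containing $\pp'$, and that $\sA_{12}$ kills every
$\sB$-invariant subspace killed by $\qq''$.

The subspaces in (S1)--(S3) are $\sB$-invariant, so they split. By the above, the
off-diagonal blocks play no role in these conditions. Hence the sum is stable if
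and only if both summands are. Spectral projectors give local holomorphic
inverses.
\end{proof}

For $u\in\Z_{\ge0}^n$ let $\X^\times(u)\subset\X(\sum u_iJ_i)$ be the locus where
all $\sB_I$ are invertible. There we normalize $\sC=1$ and $\sC'=-\sB$, which
leaves one vector space for each gap. In (S3) the quotient then has the same
dimension in all gaps, so (S3) is automatic if some $u_i=0$.

For a unit vector $e_i$ we have $\X^\times(e_i)=(\C^*)^2$, with coordinates
\begin{equation}\label{eq:xy}
 x=\sB,\qquad y=\qq_i\pp_{i+1}\ \ (n\ge2),\qquad y=\sA_1\ \ (n=1).
\end{equation}
Indeed, for $n\ge2$ stability says that $\qq_i,\pp_{i+1}\ne0$. For $n=1$ it says
that $\sA_1,\pp_1\ne0$, and then $\qq_1=0$. Restoring the maps $\sC$ in
\eqref{eq:xy}, we see that the function $y$ has weight $-\alpha_i$.

\subsection{The dimension of the fibers}

\begin{lemma}\label{lem:fibers}
The locus in $\X(D)$ where all $\sB_I$ have prescribed characteristic polynomials
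has dimension at most $\frac12\dim\X(D)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue} we may assume that the spectrum is one point. There are
finitely many Jordan types, so we may fix the $\sB_I$. Let $h_I$ be the dimension
of the centralizer of $\sB_I$. For Jordan type $\lambda$ it equals
$\sum_k(\lambda^t_k)^2$.

\emph{NS5 branes.} The pairs $(\sC,\sC')$ form a fiber of the moment map for
$GL(V_L)\times GL(V_R)$ on a symplectic space of dimension $2d_Ld_R$. This fiber
meets finitely many orbits, since the oriented $2$-cycle has finitely many
representations of given dimension and spectrum. Let $Z$ be its intersection
with one orbit $O$. Then $Z$ is an orbit of the centralizer, and its tangent
spaces are symplectically orthogonal to those of $O$. Also
$\dim O=\dim Z+(d_L^2-h_L)+(d_R^2-h_R)$. From $\dim Z+\dim O\le2d_Ld_R$ we get
\[
 \dim Z\le\tfrac12\bigl(h_L+h_R-(d_L-d_R)^2\bigr).
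\]

\emph{D5 branes.} After a shift of $\sB$, write
$V_L=\bigoplus_r\C[x]/x^{\lambda_r}$ and $V_R^*=\bigoplus_r\C[x]/x^{\mu_r}$ for
partitions $\lambda,\mu$. The operator $\sA\mapsto\sB_L\sA-\sA\sB_R$ has a kernel
of dimension $\sum_k\lambda^t_k\mu^t_k$, and its cokernel is
$V_L\otimes_{\C[x]}V_R^*$. So a solution $\sA$ can exist only if, for each $r$,
the product of the $r$th components of $\pp$ and $\qq$ vanishes modulo
$x^{\min(\lambda_r,\mu_r)}$. Such pairs $(\pp,\qq)$ form a variety of dimension
$\sum_r\max(\lambda_r,\mu_r)=\sum_k\max(\lambda_k^t,\mu_k^t)$. For integers we
have $ab+\max(a,b)\le\frac12(a^2+b^2+a+b)$. Hence the triples $(\sA,\pp,\qq)$
form a variety of dimension at most $\frac12(h_L+h_R+d_L+d_R)$.

By \eqref{eq:dim} these bounds add up to $\sum_Ih_I+\frac12\dim\X(D)$. The product
of the centralizers acts freely on stable solutions, and the lemma follows.
\end{proof}

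\subsection{The factorization map}\label{sec:walls}
For $v\ge0$ let $\ft=\C^{|v|}$ and $\mathbb T=(\C^*)^{|v|}$, with coordinates
$x_s$ and $y_s$, where $v_i$ of the indices $s$ have color $i$. Put
$W=\prod S_{v_i}$ and $\mathbb A^v=\ft/W$. Let $\ft^\circ$ be the complement of
all hyperplanes $x_s=0$ and $x_s=x_{s'}$. The images of these hyperplanes in
$\mathbb A^v$ are called \emph{walls}.

\begin{proposition}\label{prop:Psi}
The variety $\X$ is nonempty if and only if $v\ge0$. In that case it is
connected. For $I\in J_i$ the characteristic polynomial of $\sB_I$ is
$x^{d_I-v_i}Q_i(x)$, and the $Q_i$ define a flat map
$\Psi\colon\X\to\mathbb A^v$. The preimage of the complement of the walls is
$(\ft^\circ\times\mathbb T)/W$. The torus $\mathbf A_D$ acts through $A$, and its
effective quotient has character lattice $\bigoplus_{v_i>0}\Z\alpha_i$.
\end{proposition}
\begin{proof}
The nonzero eigenvalues of $\sB_I$ are constant along a gap. Suppose that the
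general point of some component of $\X$ has $u_i$ of them in $J_i$, counted with
multiplicity. The characteristic polynomials map this component to a space of
dimension $|u|$. So \eqref{eq:2v} and Lemma~\ref{lem:fibers} give $|u|\ge|v|$.

Splitting off the nilpotent part shows that $\X(D-\sum u_iJ_i)$ is nonempty. Its
dimension is $2|v|-2|u|\le0$, so it consists of fixed points. Thus $v-u$ counts
boxes and $|v-u|=0$, which gives $u=v$. Hence $v\ge0$ and $\Psi$ is defined. It
is a map of smooth varieties with fibers of the expected dimension, so it is flat.

The variety $\X(D_0)$ is one point. For $v\ge0$, glue it to $|v|$ surfaces
\eqref{eq:xy}. This identifies the preimage of $\ft^\circ/W$ with the connected
variety $(\ft^\circ\times\mathbb T)/W$, which is dense by flatness. The last
assertion follows from the weights of the $y_s$.
\end{proof}

\section{The second cohomology}\label{sec:H2}

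\subsection{Fibrations attached to a graph}
Let $\Gamma$ be a finite oriented graph whose vertices are $\infty$ and the
colors $i$ with $v_i\ge1$. Loops are allowed only at colors with $v_i\ge2$. An
edge joining $i$ and $i'$ \emph{lies over} the wall $x_s=x_{s'}$ with these
colors. An edge joining $i$ and $\infty$ lies over the wall $x_s=0$ of color $i$.
Put $Y_i=\prod y_s$ and $\partial_i=\sum y_s\,\partial/\partial y_s$, where $s$
runs over the indices of color $i$.

\begin{definition}
A \emph{$\Gamma$-fibration} is a map $\Psi\colon X\to\mathbb A^v$ from a smooth
connected variety with the following properties.
\begin{enumerate}
\item[(F1)] The preimage $X^\circ$ of $\ft^\circ/W$ is
$(\ft^\circ\times\mathbb T)/W$, and each $\partial_i$ is regular on $X$.
\item[(F2)] For each wall $H$, all components of $\Psi^*H$ dominate $H$, and one
of them has multiplicity one.
\item[(F3)] Over a general point of a hyperplane whose equation does not involve
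$x_s$, the vector field $y_s\,\partial/\partial y_s$ is regular.
\item[(F4)] For each wall $H$ there is a given isomorphism from the group of
divisors supported on $\Psi^{-1}(H)$, modulo $\Z\Psi^*H$, to
$\Z^{\{\text{edges over }H\}}$. Its coordinates are called \emph{jumps}. The jumps
of $\dv Y_i$ form the coboundary of the vertex $i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:fibration}
For a $\Gamma$-fibration, the jumps induce an isomorphism
$\Pic X\cong H^1(\Gamma;\Z)$. If $\Gamma$ is connected, then $H^1(X;\Z)=0$ and
$c_1\colon\Pic X\to H^2(X;\Z)$ is an isomorphism.
\end{proposition}
\begin{proof}
By Lagrange interpolation $X^\circ$ is open in an affine space, so
$\Pic X^\circ=0$. Modulo constants, its units are generated by the $Y_i$ and the
equations $P_H$ of the walls. So the first claim follows from (F4).

Now let $\Gamma$ be connected. The coboundaries of the vertices other than
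$\infty$ are independent. Hence the divisors of the $Y_i$ and the $P_H$ are
linearly independent, and every unit on $X$ is constant.

\emph{Logarithmic forms.} Let $\Omega$ be the $\C$-algebra of forms on
$\ft^\circ\times\mathbb T$ generated by the $d\log y_s$ and the $d\log h$, where
$h$ runs over the equations of the hyperplanes. We claim that a regular
$k$-form $\omega$ on $X$, $k\in\{1,2\}$, vanishes if its pullback lies in $\Omega$.

If $k=1$, then $W$-invariance makes $\omega$ a combination of the $d\log Y_i$ and
the $d\log P_H$. Its residues vanish, so $\omega=0$ by the independence above.

If $k=2$, then $W$-invariance gives
\[
 \omega=\sum_{i<i'}c_{ii'}\,d\log Y_i\wedge d\log Y_{i'}
 +\sum_s\theta_s\wedge d\log y_s+\omega_0,
 \qquad \theta_s=\sum_hr_{s,h}\,d\log h,
\]
where $\omega_0$ is a form on $\ft^\circ$. The contraction of $\omega$ with
$\partial_i$ is regular by (F1), so it vanishes by the case $k=1$. Hence all
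$c_{ii'}=0$, and the $\theta_s$ of each color add up to zero.

Fix $h$. If $h$ does not involve $x_s$, then $\theta_s$ is regular over a general
point of $h$ by (F3). Its residue on a small disc transverse to a divisor over
$h$ is a positive multiple of $r_{s,h}$, so $r_{s,h}=0$. The vanishing of the
color sums now gives $r_{s,h}=0$ for all $s$, unless $h=x_s-x_{s'}$ with $s,s'$
of the same color. In that case it gives $r_{s,h}+r_{s',h}=0$, while invariance
under the transposition gives $r_{s,h}=r_{s',h}$. So all $\theta_s$ vanish.

Thus $\omega=\omega_0$. By (F2), $\Psi$ has a local holomorphic section near a
general point of each wall. So $\omega_0$ is regular on $\mathbb A^v$, and hence
on $\ft$. It is invariant under dilations, so it is zero. This proves the claim.

\emph{Rational cohomology.} The algebra $\Omega$ maps isomorphically onto
$H^*(\ft^\circ\times\mathbb T;\C)$ \cite{Bri73}. So the degree-two part of this
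cohomology lies in the step $F^2$ of the Hodge filtration. Pullback is strict for
this filtration. For a smooth variety, $F^2H^2$ is the space of regular
$2$-forms with logarithmic poles at infinity, and such a form is determined by
its class \cite[\S3.2]{Del71}. Therefore every class pulled back from
$H^2(X;\C)$ is represented by a form as in the claim, and so it is zero.

It follows that $H^2(X;\Q)\to H^2(X^\circ;\Q)$ vanishes. The kernel of this map
is spanned by the classes of the boundary divisors. So $c_1$ has finite cokernel.

\emph{Integral cohomology.} Let $p$ be a prime. Since units are constant and
$\Pic X$ is free, the Kummer sequence gives $H^1(X;\Z/p)=0$. Hence $H^1(X;\Z)=0$,
and $H^2(X;\Z)$ has no torsion. The same sequence shows that
$\Pic X/p\to H^2(X;\Z/p)$ is injective. So $L$ is divisible by $p$ whenever
$c_1(L)$ is. Thus $c_1$ is injective and its finite cokernel has no torsion.
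\end{proof}

\subsection{The local models}

\begin{proposition}\label{prop:models}
If $\X\ne\varnothing$, then $\Psi$ is a $\Gamma_D$-fibration, and
$\det\xi_{I_l}$ corresponds to the restriction of $\epsilon_l$ to $\Gamma_D$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:Psi} gives (F1), since the $\partial_i$ come from the torus
action. Flatness gives the first half of (F2).

Away from the walls, $\xi_{I_l}$ is the sum of a constant bundle coming from
$\X(D_0)$ and a bundle of rank $v_0$. Let $e$ be the component of
$\sC^{m-l}\pp_1$ in the second summand. Then
\[
 s_l=e\wedge\sB e\wedge\dots\wedge\sB^{v_0-1}e,
\]
multiplied by a fixed volume element of the first summand, trivializes
$\det\xi_{I_l}$. We must show that its jumps are given by $\epsilon_l$.

Over a general point of a wall, Lemma~\ref{lem:glue} writes $\X$ locally as a
product. One factor is a \emph{model} that contains the one or two eigenvalues
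involved. The others are surfaces \eqref{eq:xy}. This gives (F3). Permutations of
these surfaces preserve each component of the preimage of the wall in the model.
So these components correspond bijectively to those of $\Psi^*H$, with the same
multiplicities. Up to units, $Y_i$ and $s_l$ come from the model. It remains to
go through the models.

\smallskip
\emph{The wall $x_s=0$ of color $i$.} The model is the surface
$\Sigma=\X(D_0+J_i)$. Its open subset $x\neq0$ is a single $\mathbf T_D$-orbit
with coordinates $x,y$, so $\Sigma$ is a smooth toric surface.

Its boundary is nonempty. To see this, note that $D_0+\sum_kJ_k$ has a fixed
point, with $\KK_1=(n)$. The image of its factorization map is therefore an open
neighborhood of $0$. It contains a point where only the $i$th eigenvalue
vanishes, and the nilpotent part of a preimage is a boundary point of $\Sigma$.

The symplectic form has the same character as $x$, so it is a multiple of
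$x\,d\log x\wedge d\log y$. It has no zeros, so $\ord_Ex=1$ for every boundary
divisor $E$. The fan has convex support, because $\Sigma$ is projective over an
affine variety. Hence the boundary is a reduced chain, along which $\ord_Ey$
runs through consecutive integers. Its nodes are the fixed points. They are
given by a single box in some $\KK_j$ with $c_j\equiv i$, so they correspond to
the spokes over the wall.

At the node $E\cap E'$ belonging to $z_j$, with $\ord_{E'}y=\ord_Ey+1$, define the
jump as $\ord_{E'}-\ord_E$. Then $y$ has jump $1$. Near the node, $s_l$ is
$x^py^q$ times an equivariant generator, and its jump is $q$. The section $s_l$
has weight $w_l$ if $i\ne0$, and $w_l+a_1+(l-m)t$ if $i=0$. Comparing with
Lemma~\ref{lem:weights} gives
\[
 -q\,\alpha_i=\bigl(\lceil c_j/n\rceil-[l<j]\bigr)\alpha_i ,
\]
that is, $q=\epsilon_l(z_j)$.

\smallskip
\emph{Equal or nonadjacent colors, $n\ge2$.} No edge lies over the wall. For
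nonadjacent colors the model is a product of two surfaces \eqref{eq:xy}. The
model $\X^\times(2e_i)$ parametrizes an invertible $\sB$ with a cyclic vector
$\pp$ and a cyclic covector $\qq$. The characteristic polynomial, $\qq\pp$ and
$\qq\sB\pp$ embed it as an open subset of $\C^4$. In both cases the preimage of
the wall is nonempty, reduced and irreducible.

\smallskip
\emph{Colors $i-1$ and $i$, $n\ge3$.} Normalize $\qq_{i-1}=\pp_{i+1}=1$. We have
$\sA_i\ne0$, and the difference of the two eigenvalues is $\pp_i\qq_i/\sA_i$. So
there are two reduced components, $E_i=\{\pp_i=0\}$ and $E'=\{\qq_i=0\}$.

\smallskip
\emph{The two colors for $n=2$.} Now $\sA_1,\sA_2\ne0$, and (S3) says that
$(\pp_1,\pp_2)\ne0$. The difference of the eigenvalues is
$\pp_1\qq_1/\sA_1=-\pp_2\qq_2/\sA_2$. There are three reduced components
$E_1,E_2,E'$, with
\[
 \dv\pp_i=E_i,\qquad \dv\qq_1=E_2+E',\qquad \dv\qq_2=E_1+E' .
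\]

In the last two cases define the jump at $a_i$ as $\ord_{E'}-\ord_{E_i}$. It is
$-1$ on $\pp_i$, it is $1$ on $\qq_i$, and it is $0$ on the other vectors and
covectors. By \eqref{eq:xy}, $Y_i$ has jump $1$ at $a_i$ and $-1$ at $a_{i+1}$.
The section $s_l$ is $\pp_1$ if the color $0$ occurs, and it is a unit otherwise.
So its jump is $\epsilon_l(a_i)$.

\smallskip
\emph{Equal colors, $n=1$.} The model consists of ADHM data with invertible
$\sA,\sB$ and a cyclic vector $\pp$. It is the Hilbert scheme of two points on
$(\C^*)^2$ \cite[Ch.~2]{Nak99}. Where $\sA$ is not scalar we have
$\sB=\beta_0+\beta_1\sA$, so
$\operatorname{disc}\sB=\beta_1^2\operatorname{disc}\sA$. Hence the wall pulls
back to $E+2E'$, where $E$ is the divisor of nonreduced subschemes and
$E'=\dv(\pp\wedge\sB\pp)$. Define the jump at the loop $a_1$ as
$2\ord_E-\ord_{E'}$. It is $0$ on the unit $Y_1=\det\sA$ and $-1$ on $s_l$.

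\smallskip
In each case (F2) and (F4) hold, and the jumps of $s_l$ are as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H2}}
Let $\X\ne\varnothing$. By Propositions~\ref{prop:fibration}
and~\ref{prop:models} and Lemma~\ref{lem:wheel}(1), the map $K_D\to\Pic\X$ is the
restriction $H^1(\mathsf W_D;\Z)\to H^1(\Gamma_D;\Z)$, which is surjective.

If $P_D\ne\varnothing$, or if $D$ is full, then $\Gamma_D$ is connected. So
$H^1(\X;\Z)=0$ and $H^2(\X;\Z)=\Pic\X$. Condition (b) follows from the Serre
spectral sequence of the Borel construction, because $\X$ is connected and
$H^1(\X;\Z)=H^3(BS;\Z)=0$.

In particular (a) holds for full diagrams. If $D$ is not full, then either $\X$
is empty or $\Gamma_D$ misses a rim edge. In the second case
$b_1(\Gamma_D)<m$. In both cases the $m$ determinant classes are dependent. \qed

\begin{example}
Take $m=n=2$, $c_1=c_2=1$, $v_1=2$ and $v_0=0$. The only fixed point is
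$\KK_1=\KK_2=(1)$. The graph $\Gamma_D$ consists of two parallel spokes, so
$H^2(\X;\Z)\cong\Z$. Thus $H^2$ cannot be computed by restricting to fixed points.
\end{example}

\section{GM duality in equivariant cohomology}\label{sec:GM}

Throughout this section $P_D\neq\varnothing$, and coefficients are integral.

\subsection{Proof of Theorem~\ref{thm:GM}}
By (b), for any torus $S$ fixing $f$ we have
\begin{equation}\label{eq:split}
 H^2_S(\X)=X^*(S)\oplus K_f,\qquad K_f\cong H^2(\X).
\end{equation}
So under a perfect pairing $K_f^\perp$ has rank $\dim S$. A GM pairing, even a
rational one, therefore forces
\begin{equation}\label{eq:ranks}
 \dim S=b_2(\X^!),\qquad \dim S^!=b_2(\X).
\end{equation}

The group $H^2(\X^!)$ is free, so the surjection $X_*(A)\to H^2(\X^!)$ splits.
Each splitting defines an admissible subtorus, and likewise on the mirror side.

Let $S,S^!$ be admissible. Write $\sigma^!(\bar\xi)=\eta^!(\lambda)$ and
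$\sigma(\bar\xi^!)=\eta(\lambda^!)$. Then $\bar\xi$ is the Chern class of
$\lambda$. By (b), two equivariant lifts of a class differ by a constant. So
$\xi|_f-\xi|_g$ is the restriction of $\delta_{f,g}(\lambda)$ to $S$, and the
same holds for $\xi^!$. Theorem~\ref{thm:LR} now says that \eqref{eq:B} is
independent of $f$.

Compute $B$ at a given $f$, using \eqref{eq:split} on both sides. It vanishes on
$X^*(S)\times X^*(S^!)$ and on $K_f\times K_{f^!}$. Its other two blocks are
perfect, because $\sigma$ and $\sigma^!$ are isomorphisms. Hence $B$ is perfect
and $K_f^\perp=K_{f^!}$.

Finally let $|P_D|\ge2$. Then $H^2(\X^!)\neq0$ by Lemma~\ref{lem:wheel}(3). Fix a
basis of this group. The cocharacters of $A$ whose image has first coordinate
$1$ form an affine lattice hyperplane that misses the origin. It is not covered
by finitely many linear hyperplanes, so it contains a cocharacter whose fixed
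locus is $P_D$. The image of this cocharacter is primitive. Hence the cocharacter
lies in an admissible subtorus. The same argument applies to $S^!$. \qed

\subsection{Proof of Theorem~\ref{thm:class}}
The conditions in (1) and (2) are \eqref{eq:ranks}, by Theorem~\ref{thm:H2} and
Proposition~\ref{prop:Psi}. So they are necessary.

(1) If both diagrams are full, then $A$ and $A^!$ are admissible, and
Theorem~\ref{thm:GM} applies. Diagrams with the same local charges differ by a
constant $k$ added to all multiplicities, and this adds $k$ to all $v_i$ and
$v^!_l$. For the lowest such diagram with a fixed point we have $v,v^!\ge0$. So
both diagrams are full for $k\ge2$, and already for $k\ge1$ if $m,n\ge2$.

(2) Let $\bar A$ be the effective quotient of $A$. Let $R\subset K_{D^!}$ be the
common kernel of all $\delta^!_{f^!,g^!}$. By Theorem~\ref{thm:LR}, it consists
of those $\lambda^!$ for which $\eta(\lambda^!)$ kills all
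$\delta_{f,g}(\lambda)$. The first description shows that $H^2(\X^!)$ surjects
onto the lattice $K_{D^!}/R$. The second, with Lemma~\ref{lem:weights}, shows the
same for $X_*(\bar A)$. If the two ranks agree, there is an isomorphism
$\sigma\colon H^2(\X^!)\to X_*(\bar A)$ compatible with these surjections. Choose
$\sigma^!$ in the same way. Then \eqref{eq:B} is again independent of $f$, and the
proof of Theorem~\ref{thm:GM} applies.

(3) By \cite[\S4]{GR26}, the hypothesis means that the sequences $(c_j)_{j\in\Z}$
and $(c^!_k)_{k\in\Z}$ are nondecreasing. Fix $f\in P_D$. Call $(l,k)\in\Z^2$ a
\emph{pinch} of $f$ if
\[
 M_j\subset\Z_{\le k}\ \text{ for all }j\le l,\qquad
 M_j\supset\Z_{\le k}\ \text{ for all }j>l .
\]
The number of boxes of content $k$ in $\KK_j$ is the smaller of
$|M_j\cap\Z_{>k}|$ and $|\Z_{\le k}\setminus M_j|$. The first of these numbers
minus the second is $c_j-k$. So $(l,k)$ is a pinch if and only if $v_k=0$ and
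$c_l\le k\le c_{l+1}$.

By definition, $k\in M_j$ if and only if $j-m\notin M^!_k$. Hence $(l,k)$ is a
pinch of $f$ exactly when $(k,l-m)$ is a pinch of $f^!$. Every integer lies in
some interval $[c^!_k,c^!_{k+1}]$. It follows that $v^!_l=0$ if and only if
$\gamma_l$ passes through a vertex $k$ with $v_k=0$.

Consider a cycle $\sum r_l\gamma_l$, with $l$ taken modulo $m$. The spoke $z_l$
has coefficient $r_{l-1}-r_l$. The rim edge $k\to k+1$ has coefficient $-r_l$,
where $c_l\le k<c_{l+1}$. So the cycle avoids the vertex $k$ exactly when $r_l=0$
for every $\gamma_l$ through $k$. Unless $n=v_1=1$, the $\gamma_l$ with $v^!_l>0$
therefore form a basis of $H_1(\Gamma_D)$. This is the first equality of (2), and
the second is symmetric.

If $n=v_1=1$, then all $v^!_l$ are positive, while $b_1(\Gamma_D)=m-1$. Here $\X$
is the toric surface $\Sigma$ with $m$ fixed points, which is the minimal
resolution of $\C^2/\Z_m$. Its mirror is the variety of the Jordan quiver with
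dimension $1$ and framing $m$, which is $\C^2\times T^*\mathbf P^{m-1}$. \qed

\section{GM duality for arbitrary quivers}\label{sec:quivers}

\subsection{The setting}
Let $\Gamma$ be a finite quiver with dimensions $v_i\ge1$ and an extra vertex
$\infty$ of dimension one. The arrows into $\infty$ encode the framing. A loop at
a vertex of dimension one only multiplies the Nakajima variety by $\C^2$, and it
does not change the Coulomb branch. We delete such loops.

Let $G=\prod_{i\ne\infty}GL_{v_i}$ act on the representation space $\mathbf N$.
Let $\X$ be the Hamiltonian reduction of $T^*\mathbf N$ at a generic character
$\theta$. We assume that $\X\neq\varnothing$, so $\Gamma$ is connected. The
\emph{flavor torus} $F$ rescales the arrows outside a fixed spanning tree. Thus
$X_*(F)=H^1(\Gamma;\Z)$. Put $\ff=\operatorname{Lie}F$ and $\widetilde G=G\times F$,
and let $\widetilde T\subset\widetilde G$ be the diagonal torus.

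Let $\cM$ be the Coulomb branch of $(\widetilde G,\mathbf N)$. Its coordinate ring
is graded by $\pi_1(\widetilde G)$. This gives an action of a torus
$A^!\times F^\vee$ with $X_*(A^!)=X^*(G)$. Fix a generic $\kappa\in X_*(F)$. After
reversing loops, which changes neither $T^*\mathbf N$ nor $\cM$, we may assume
that $\kappa$ is positive on every loop. The torus $F^\vee$ has finite
stabilizers on the $\kappa$-semistable locus $\cM^{ss}$. Put
$\cX=\cM^{ss}/F^\vee$. The partial resolution $\X^!$ is the fiber of $\cX$ over
$0\in\ff$ \cite[\S3(ix)]{BFN18}. Each $\lambda\in\pi_1(\widetilde G)$ defines an
$A^!$-equivariant $\Q$-line bundle $L_\lambda$ on $\X^!$.

We use the following results.
\begin{enumerate}
\item[(C1)] The variety $\cM$ is affine and Poisson, and it has rational
singularities \cite{BFN18,Bel23}. It is flat over $\mathbb A^v\times\ff$. The
induced map $\mu\colon\cM\to\pi_1(\widetilde G)_\C$, given by the traces and the
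$\ff$-component, is a moment map for $A^!\times F^\vee$ \cite[\S3(vii)]{BFN18}.
\item[(C2)] The ring $\C[\cM]$ embeds in the span of monomials $y^\lambda$,
$\lambda\in X_*(\widetilde T)$, over the rational functions on $\ft\times\ff$.
Near $\tau\in\ft\times\ff$ this identifies $\cM$, \'etale locally on the base,
with the Coulomb branch of $(Z_{\widetilde G}(\tau),\mathbf N^\tau)$. See
\cite[\S5, \S6(v)]{BFN18} and \cite[\S2.3]{Wee22}.
\item[(C3)] The ring of a Coulomb branch is filtered by dominant coweights, with
graded pieces $\C[\ft\times\ff]^{W_\lambda}r^\lambda$. One has
$r^\lambda r^{\lambda'}=r^{\lambda+\lambda'}$ if no weight $\chi$ of the
representation has opposite signs on $\lambda$ and $\lambda'$. For minuscule
$\lambda$, the symbol $\varphi\,r^\lambda$ lifts, up to sign, to the
symmetrization of
\[
 \varphi\,y^\lambda\prod_\chi\chi^{\max(-\chi(\lambda),0)}
 \Big/\prod_{\alpha(\lambda)>0}\alpha ,
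\]
where $\alpha$ runs over the roots \cite[\S4, \S6(i)--(ii)]{BFN18}.
\item[(C4)] The ring $\C[\mathbb A^v\times\ff]$ surjects onto $H^*_F(\X;\C)$
\cite{MN18}. It also surjects onto the coordinate ring of the $\theta$-fixed
subscheme of $\cM/\!/F^\vee$, and the two kernels agree \cite[Theorem~1.1]{Ope26}.
Since $\theta$ is generic, this subscheme is the fixed locus of $A^!$.
\end{enumerate}

\subsection{Fixed points}
The next lemma is in the spirit of Duistermaat and Heckman \cite{DH82}. For
$u\in\cM^{ss}$ let $\Lambda_u\subset\pi_1(\widetilde G)_\Q$ be the span of the
degrees of the homogeneous functions that do not vanish at $u$. It is the
annihilator of the stabilizer of $u$, so it surjects onto $X_*(F)_\Q$.

\begin{lemma}\label{lem:flow}
Near the image of $u$ in $\cX$, every constant vector field $\lambda\in\Lambda_u$
lifts under $\mu$ to an $A^!$-invariant vector field. The pair $(\cX,\cX^{A^!})$
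is analytically locally a product over $\ff$, and $\X^!$ is normal with rational
singularities.
\end{lemma}
\begin{proof}
Let $g$ be homogeneous with $g(u)\ne0$. The derivation $g^{-1}\{g,\cdot\}$ has
degree zero, so it descends to an invariant vector field on an open subset of
$\cX$. By (C1) it sends $\mu$ to the constant $\pm\deg g$. Choose such fields
lifting a basis of $\ff$. Their flows trivialize $\cX\to\ff$ locally and preserve
the fixed locus. The quotient $\cX$ has rational singularities \cite{Bou87}, and
hence so does its local factor $\X^!$.
\end{proof}

For a component $Z$ of $\X^F$, let $r_Z\colon X^*(\widetilde G)_\Q\to X^*(F)_\Q$
be the restriction of tautological classes to a point of $Z$.

\begin{proposition}\label{prop:fixed}
There is a bijection $Z\mapsto Z^!$ from the components of $\X^F$ to the
$A^!$-fixed points of $\X^!$. The space of $\lambda\in\pi_1(\widetilde G)_\Q$ for
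which $L_\lambda$ has weight zero at $Z^!$ equals $(\ker r_Z)^\perp$.
\end{proposition}
\begin{proof}
Let $\tau\in\ft\times\ff$ lie over a generic point of $\ff$. The roots and
weights that vanish at $\tau$ cut out one of finitely many subspaces, so this
subspace surjects onto $\ff$. For a cocharacter $\lambda$ in it, $y^\lambda$ is a
unit of the local model (C2). Hence all $F^\vee$-orbits over $\tau$ are closed
and semistable. So the projective map $\cX\to\cM/\!/F^\vee$ is bijective over
generic points of $\ff$.

By (C4), the fixed locus in $\cM/\!/F^\vee$ is $\Spec H^*_F(\X;\C)$, which is
finite over $\ff$. Each $Z$ defines a section $s_Z$ of it. By the localization
theorem, these sections enumerate the generic fiber without repetition.

Thus $\cX^{A^!}\to\ff$ is proper with finite generic fibers. By
Lemma~\ref{lem:flow} it is locally a product, so it is a finite covering, and
therefore a trivial one. Its sheets map onto the sections $s_Z$, one sheet for
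each $Z$. Let $Z^!$ be the point over $0$ of the sheet belonging to $Z$.

Let $u\in\cM^{ss}$ lie over $Z^!$. Its stabilizer maps onto $A^!$ with finite
kernel. So the space in the statement is $\Lambda_u$, and it has dimension
$\dim F$. The map $\mu\circ s_Z$ is the transpose of $r_Z$, so $\mu$ maps the
sheet onto $(\ker r_Z)^\perp_\C$. The flows of Lemma~\ref{lem:flow} preserve the
sheet and translate $\mu$ in the directions of $\Lambda_u$. Hence
$\Lambda_u\subset(\ker r_Z)^\perp$, and the dimensions agree.
\end{proof}

\subsection{The second cohomology of the Coulomb branch}

\begin{lemma}\label{lem:coulomb}
The smooth locus $\X^!_{\mathrm{reg}}$ is a $\Gamma$-fibration. For
$\lambda\in X_*(F)$, the bundle $L_\lambda$ corresponds to
$\lambda\in H^1(\Gamma;\Z)$.
\end{lemma}
\begin{proof}
The variety $\X^!$ and the bundles $L_\lambda$ are determined by the degrees in
any open cone around $\kappa$. In such a cone the weights of $\mathbf N$ that
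vanish on $\ft$ contribute nothing to (C3), since they come from loops.

Now (C2) and the action of $A^!$ give (F1). The map $\X^!\to\mathbb A^v$ is flat
by (C1). So $\X^!$ is irreducible, and the first half of (F2) holds. An index $s$
not involved in a hyperplane gives a factor $GL_1$ of the centralizer, and the
corresponding grading gives (F3). As in Proposition~\ref{prop:models}, the local
divisors found below are preserved by the permutations of the remaining indices.
So they correspond bijectively to the components over the wall.

\smallskip
\emph{A hyperplane $h$ that is not a root.} The centralizer is $\widetilde T$.
Each edge $e$ over the wall gives one weight $\chi_e$, with $\chi_e|_\ft=\pm h$.
Put $P(\lambda)=\sum_e\max(-\chi_e(\lambda),0)$. By (C3), the model is the product
of an affine space and the toric variety of the polyhedron
\[
 \{(\lambda,p):\lambda\in\ft_{\mathbf R}+\kappa,\ p\ge P(\lambda)\}.
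\]
Since $\kappa$ is generic, the parallel hyperplanes $\chi_e=0$ are distinct. So
the facets form a chain with one break for each edge. If $P_E$ is the linear
piece of $P$ on the facet $E$, then the rational section $h^py^\lambda$ of
$L_\lambda$ has order $p-P_E(\lambda)$ along $E$. In particular all components are
reduced. Define the jump at $e$ as the difference of the orders on the two
adjacent facets, with the sign for which $y^\lambda$ has jump $\chi_e(\lambda)$.
This gives the required values for the $Y_i$ and for $\lambda\in X_*(F)$.

\smallskip
\emph{A root $x=x_1-x_2$ at a vertex with $g\ge0$ loops.} Number these loops so
that $\kappa_1>\dots>\kappa_g>0$. Let $\varpi_j\in X_*(F)$ be $1$ on the first $j$
of them and $0$ on all other arrows. Put
\[
 u_j=x^{g-1-j}\bigl(y_1-(-1)^{g-j}y_2\bigr)\qquad(-1\le j\le g).
\]
Then $u_{j-2}=x^2u_j$ and $u_{g-1}^2-x^2u_g^2=4y_1y_2$.

Consider a coweight with $GL_2$-part $(\nu,0)$, $\nu\ge0$, and loop components
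$\lambda_1\ge\dots\ge\lambda_g\ge0$. Write $(\nu,\lambda_1,\dots,\lambda_g)$ as
the sum over $r\ge1$ of the indicator vectors of its entries that are at least
$r$. No weight has opposite signs on two summands. The summands are minuscule,
and over $0\in\ff$ formula (C3) gives them the generators $y^{\varpi_j}$,
$y^{\varpi_j}u_j$ and $y^{\varpi_j}u_{j-1}$. Hence the affine model is generated
by $u_{-1}$, $u_0$, $x^2$ and
\begin{equation}\label{eq:spectators}
 x_1+x_2,\qquad (y_1y_2)^{\pm1},\qquad x_s,\ y_s^{\pm1}\quad(s\ne1,2).
\end{equation}
The model of $\X^!$ is the closure of the graph of the maps $[1:u_{j-1}:u_j]$,
$1\le j\le g$. The bundle $L_{\varpi_j}$ is the pullback of $\mathcal O(1)$ under
the $j$th map.

Let $k$ be the field generated by \eqref{eq:spectators}. The function field of
the model is $k(u_{g-1},u_g)$. A component over the wall defines a valuation. It
is trivial on $k$, by flatness and invariance under the torus actions, and its
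residue field has transcendence degree one over $k$. Extend it to $k(x,y_1)$. By
symmetry assume that $\ord y_1\le0$.

Suppose that $\ord u_g\ge0$. Then the $u_j$ with $j<g$ have algebraic residues, so
$u_g$ has a transcendental residue. The component is then the divisor $E_g$ given
by $u_{g-1}^2=4y_1y_2$, and $x^2$ vanishes on it to order one.

Suppose that $\ord u_g<0$. If $\ord y_1<0$, then $u_j$ has leading term
$x^{g-1-j}y_1$. If $\ord y_1=0$, then $[1:u_{g-1}:u_g]$ reduces to $[0:0:1]$, and
the $u_j$ with $j<g-1$ reduce to zero. Since $u_0$ is regular, in either case a
transcendental residue requires that $x^{g-1-i}y_1$ be a unit with transcendental
residue for some $0\le i<g$. This determines the valuation, which we call $E_i$.
It has $\ord x=1$ and $\ord u_j=i-j$.

Conversely, each of $E_0,\dots,E_g$ is nonnegative on the affine model, and its
center on the graph is a divisor. As a section of $L_{\varpi_j}$, the monomial
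$y^{\varpi_j}$ has divisor $\sum_{i<j}(j-i)E_i$. Also
$\Psi^*H=E_g+2\sum_{i<g}E_i$. These $g+1$ divisors form a basis of
$\bigoplus\Z E_i$. So we can define the jumps by requiring that $y^\lambda$ has
jumps $\lambda_1,\dots,\lambda_g$ for $\lambda\in X_*(F)$. The $Y_i$ are units
here, as (F4) requires for loops.
\end{proof}

\begin{proposition}\label{prop:H2C}
We have $H^1(\X^!;\Q)=0$, and $\lambda\mapsto c_1(L_\lambda)$ is an isomorphism
$\pi_1(\widetilde G)_\Q\to H^2_{A^!}(\X^!;\Q)$.
\end{proposition}
\begin{proof}
Let $\pi$ be a projective resolution of $\X^!$ that is an isomorphism over the
smooth locus. The singularities are rational, so $R^1\pi_*\Q=0$. Hence $\pi^*$ is
injective on $H^1$ and $H^2$. On a smooth variety, $H^1$ injects into $H^1$ of any
dense open set. So $H^1(\X^!;\Q)=0$ by Proposition~\ref{prop:fibration} and
Lemma~\ref{lem:coulomb}.

If $\xi\in H^2(\X^!;\Q)$ vanishes on the smooth locus, then $\pi^*\xi$ is the class
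of an exceptional $\Q$-divisor. This divisor has degree zero on all contracted
curves, so it is zero by the negativity lemma \cite[Lemma~3.39]{KM98}. Thus the
second arrow in
\[
 X_*(F)_\Q\longrightarrow H^2(\X^!;\Q)\longrightarrow H^2(\X^!_{\mathrm{reg}};\Q)
\]
is injective. The composite is bijective by Proposition~\ref{prop:fibration} and
Lemma~\ref{lem:coulomb}, so the first arrow is bijective. The vanishing of $H^1$
gives (b) over $\Q$, and the equivariant statement follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quiver}}
Consider the canonical pairing of $X^*(\widetilde G)_\Q$ with
$\pi_1(\widetilde G)_\Q=H^2_{A^!}(\X^!;\Q)$. It makes $X^*(F)$ orthogonal to
$X^*(A^!)=\pi_1(G)$. By Proposition~\ref{prop:fixed}, the annihilator of
$\ker r_Z$ is $K_{Z^!}$.

By Kirwan surjectivity, $\X$ is connected, $H^1(\X;\Q)=0$, and
$X_*(A^!)_\Q=X^*(G)_\Q$ surjects onto $H^2(\X;\Q)$. So a subtorus $S^!$ as in the
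theorem exists. For any such subtorus, the subspace
$X_*(S^!)_\Q\oplus X^*(F)_\Q$ maps isomorphically onto $H^2_F(\X;\Q)$. By
Proposition~\ref{prop:H2C} and (b), the dual quotient of $\pi_1(\widetilde G)_\Q$
is $H^2_{S^!}(\X^!;\Q)$. The kernel $K_Z$ is the intersection of $\ker r_Z$ with
this subspace. The kernel $K_{Z^!}$ for $S^!$ is the image of $(\ker r_Z)^\perp$
in this quotient. Hence they are annihilators of each other. \qed

\end{document}
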